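\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\1{\mathbf 1}
\def\e{\varepsilon}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Polarity in critical dimension]{A short proof of polarity in critical
dimension for Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G15, 60G60, 60G22, 60B20}
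\keywords{Gaussian random fields, hitting probabilities, polar sets, critical
dimension, collision of eigenvalues}

\begin{abstract}
Lee, Song, Xiao and Yuan proved that a Gaussian random field in the class of
Dalang, Mueller and Xiao almost surely avoids every set whose $r$-neighborhoods
have volume $O(r^Q(\log\log\frac1r)^\kappa)$, where $Q$ is the critical
dimension of the field and $\kappa<1$. We give a short, self-contained proof of
their theorem. It is a first moment estimate, and its tools are Gaussian
regression, Kolmogorov's chaining and the Cauchy--Schwarz inequality. No small
ball theorem, entropy bound or uniform modulus of continuity is needed. The proof
also shows that one of the three hypotheses of the theorem, the smoothness of the
covariance, can be deleted.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Can two eigenvalues of a randomly evolving symmetric matrix meet? For the
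Brownian models that go back to Dyson \cite{Dyson} they cannot, and McKean
\cite[Section 4.9]{McKean} explained this by showing that the matrix process
misses the set of matrices with a repeated eigenvalue. Jaramillo and Nualart
\cite{JN} and Song, Xiao and Yuan \cite{SXY} took the same view of matrices whose
entries are Gaussian random fields. Such a field has a critical dimension $Q$,
equal to $N/H$ for an $N$-parameter fractional Brownian motion of index $H$. The
hitting estimates of Bierm\'e, Lacaux and Xiao \cite{BLX} settle the question
unless the set to be hit has codimension exactly $Q$. In that borderline case,
Dalang, Mueller and Xiao \cite{DMX} showed that single points are polar, that is,
almost surely not hit. Lee, Song, Xiao and Yuan \cite[Theorem 2.3]{LSXY} then
proved polarity for all sets obeying a Minkowski-type volume bound, and deduced
that critical collisions do not occur.

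In this paper we give a simpler proof of the theorem of \cite{LSXY}, for the full
range of its parameters; see Theorem \ref{Th:main}. The original statement has
three hypotheses: a decomposition of the field into independent frequency bands
{\bf (A1)}, non-degeneracy {\bf (A2)}, and smoothness of the covariance
{\bf (A3)}. We use only the first two.

The proofs in \cite{DMX,LSXY} follow Talagrand \cite{T95,T98}. Their main input
is \cite[Proposition 2.3]{DMX}: around a given point, with overwhelming
probability, the field oscillates by only $O(r(\log\log\frac1r)^{-1/Q})$ on a ball
of some small radius $r$. This rests on Talagrand's entropy lower bound for small
ball probabilities and on a Dudley-type tail bound. In \cite{LSXY} the estimate is
transferred to a conditioned field by means of {\bf (A3)} and turned into a
covering by generalized dyadic cubes. The exceptional points are handled by a
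uniform modulus of continuity and the Borel--Cantelli lemma. The recent work of
Hakiki, Lee and Xiao \cite{HLX}, on points and fields with stationary increments,
uses this scheme as well as a finer one based on moments of sojourn times.

We keep Talagrand's idea of covering by boxes of random sizes, with one
independent frequency band for each scale. We also keep the device of regressing
on one Gaussian vector to obtain a bounded conditional density
\cite{T98,X97,DMX}. The simplification comes from three changes.

First, we do not choose a box by looking at the oscillation of the field on it.
Each box $B$ carries a standard normal vector $g_B$ of a fixed finite dimension,
and we stop at the first box with $|g_B|\le\e$. Along a nested sequence of boxes
these tests are exactly independent and identically distributed, and their
success probability is bounded below in one line. (That finite rank approximation
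yields small ball bounds is well known; see Li and Linde \cite{LL}.)

Second, we never have to show that the rest of the field is small at all the
scales tested. One moment of it, on the chosen box, is enough. It depends on the
earlier tests, but the Cauchy--Schwarz inequality removes this dependence at the
cost of a factor $2$.

Third, we take the conditional density from the lowest frequency band instead of
from a value of the field. This band is independent of all the tests, and
{\bf (A1)} already controls its increments. So nothing has to be transferred to a
conditioned field, and {\bf (A3)} is not needed.

Section \ref{sec:hitting} contains the theorem and its complete proof, which uses
no result from the papers above. Section \ref{sec:examples} lists examples,
including one for which {\bf (A3)} fails. Section \ref{sec:rm} recovers the
application to eigenvalues.

\section{Hitting probabilities in critical dimension}\label{sec:hitting}

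Let $X=\{X(t),t\in\R^N\}$ be a continuous centered Gaussian random field with
values in $\R^d$, and let $I\subset\R^N$ be a box, that is, a product of $N$
non-degenerate compact intervals. We write $|\cdot|$ for the Euclidean norm of a
vector or the Hilbert--Schmidt norm of a matrix, and
$\|Y\|_p=(\E|Y|^p)^{1/p}$. Recall that a centered Gaussian vector satisfies
$\|Y\|_p\le C_p\|Y\|_2$ for $p\ge2$, with $C_p$ independent of the dimension.

\begin{definition}
An $\R^d$-valued Gaussian noise on $\R_+$, controlled by a Borel measure $\nu$, is
a family $\{W(A),A\in\cB(\R_+)\}$ of random vectors with laws
$\mathcal N(0,\nu(A)\Id)$ such that, for disjoint $A$ and $A'$, the vectors $W(A)$
and $W(A')$ are independent and have sum $W(A\cup A')$.
\end{definition}

Our hypotheses come from \cite{DMX,LSXY}.

\begin{enumerate}
\item[{\bf (A1)}] There is a jointly Gaussian family
$\{W(A,t):A\in\cB(\R_+),\,t\in I\}$ with the following properties.
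\begin{enumerate}
\item[(a1)] Each $W(\cdot,t)$ is an $\R^d$-valued Gaussian noise, controlled by a
measure $\nu_t$, and $W(\R_+,t)=X(t)$. Disjoint sets $A,A'$ give independent
fields $W(A,\cdot)$, $W(A',\cdot)$.
\item[(a2)] For some $a_0\ge0$ and $c_0,\gamma_1,\dots,\gamma_N>0$, whenever
$s,t\in I$ and $a_0\le a<b\le\infty$,
\[
\big\|X(s)-X(t)-W([a,b),s)+W([a,b),t)\big\|_2
\le c_0\Big(\sum_{j=1}^N a^{\gamma_j}|s_j-t_j|+b^{-1}\Big).
\]
\end{enumerate}
\item[{\bf (A2)}] The variances of the components of $X(t)$ are bounded away from
$0$ on $I$.
\end{enumerate}
Put
\[
\alpha_j=\frac1{1+\gamma_j},\qquad
\Delta(s,t)=\sum_{j=1}^N|s_j-t_j|^{\alpha_j},\qquad
Q=\sum_{j=1}^N\frac1{\alpha_j},
\]
and let $\gamma=\min_j\gamma_j$ and $a_1=\max\{a_0,1\}$. Note that $Q>1$.

In \cite{LSXY} these hypotheses are imposed on a neighborhood of $I$, together
with three others that we do not need: the components of $X$ are i.i.d., the field
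$W([0,a_0),\cdot)$ is Lipschitz in $L^2$, and condition {\bf (A3)} holds. The last
requires, for each $t\in I$, a point $t'$ such that near $t$ the function
$s\mapsto\E[X_i(t')X_i(s)]$ is H\"older continuous in each $s_j$ of some order
$\delta_j>\alpha_j$.

We use (a2) in the following form. Part (ii) is \cite[Proposition 2.2]{DMX} up to
constants, and we include its proof.

\begin{lemma}\label{Lem:distance}
Assume {\bf (A1)} and let $s,t\in I$.
\begin{enumerate}
\item[(i)] If $\Delta(s,t)\le r$, $a_1\le a\le1/r$ and $a<b\le\infty$, then
\[
\big\|X(s)-X(t)-W([a,b),s)+W([a,b),t)\big\|_2
\le c_0\big(Nr(ar)^\gamma+b^{-1}\big).
\]
\item[(ii)] If $\Delta(s,t)<1/a_1$, then
$\|X(s)-X(t)\|_2\le c_0(2N+1)\Delta(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $a^{\gamma_j}|s_j-t_j|\le r(ar)^{\gamma_j}\le r(ar)^\gamma$.
For (ii), let $r=\Delta(s,t)>0$. By (i), the increment of $X-W([a_1,1/r),\cdot)$
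between $s$ and $t$ has norm at most $c_0(N+1)r$. The remaining field
$W([a_1,1/r),\cdot)$ is an independent summand of $X-W([1/r,\infty),\cdot)$, whose
increment has norm at most $c_0Nr$, again by (i).
\end{proof}

Let $\lambda_d$ denote Lebesgue measure and
$F^{(r)}=\{x\in\R^d:\operatorname{dist}(x,F)\le r\}$. The following is
\cite[Theorem 2.3]{LSXY} without the three extra hypotheses.

\begin{theorem}\label{Th:main}
Assume {\bf (A1)}, {\bf (A2)} and $d\ge Q$. Let $0\le\theta\le d-Q$ and
$0\le\kappa<(d-\theta)/Q$. If a bounded set $F\subset\R^d$ satisfies
\begin{equation}\label{Con:F}
\lambda_d(F^{(r)})\le C_F\,r^{d-\theta}\big(\log\log(1/r)\big)^\kappa
\end{equation}
for some $C_F<\infty$ and all sufficiently small $r>0$, then
$X(I)\cap F=\emptyset$ almost surely.
\end{theorem}

A Lipschitz image of $[0,1]^\theta$ is covered by $O(r^{-\theta})$ balls of radius
$r$, so it satisfies \eqref{Con:F} with $\kappa=0$. This gives the following
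consequence.

\begin{corollary}\label{Co:main}
Assume {\bf (A1)} and {\bf (A2)}, and let $\theta\in[0,d-Q]$ be an integer. Then
$X(I)$ almost surely misses any given countable union of Lipschitz images of
$[0,1]^\theta$.
\end{corollary}

We begin the proof of Theorem \ref{Th:main} with two reductions. Replacing $F$ by
its closure does not change $F^{(r)}$, so we take $F$ compact. If $\theta=d-Q$
then $\kappa<1$, and if $\theta<d-Q$ then the right side of \eqref{Con:F} is
$O(r^Q)$. Hence we may assume that
\begin{equation}\label{e:F}
\lambda_d(F^{(r)})\le C_F\,r^Q\big(\log\log(1/r)\big)^\kappa
\quad\text{for small $r$, with } 0\le\kappa<1 .
\end{equation}

Next we localize. Given $t_o\in I$, by {\bf (A2)} there is $a_*\ge a_1$ such that
$\sigma^2:=\nu_{t_o}([0,a_*))>0$. Set
\[
\xi=\sigma^{-1}W([0,a_*),t_o),\qquad G(t)=\E[X(t)\xi^{\top}].
\]
Then $\xi$ is standard normal in $\R^d$, and $X(t)-G(t)\xi$ is independent of
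$\xi$. The matrix $G(t)$ is continuous in $t$ by Lemma \ref{Lem:distance}, and
$G(t_o)=\sigma\,\Id$ by (a1). By compactness it suffices to prove the theorem for a
small box that is a neighborhood of $t_o$ in $I$. Calling this box $I$, we may
assume that
\begin{equation}\label{e:local}
\det G(t)\ge\sigma^d/2\quad\text{and}\quad\Delta(s,t)<1/a_1
\qquad\text{for all }s,t\in I.
\end{equation}
Fix $M\ge1$. It is now enough to prove that
\[
P:=\bP\big(X(I)\cap F\ne\emptyset,\ |\xi|\le M\big)=0 .
\]
Fix also $p\ge2Q$ so large that $Q/p<1-\kappa$. From here on, constants $C$ may
depend on everything fixed so far, but not on the boxes or on the integers
$n,\ell,i,k$ below.

For $n\ge0$, cut the $j$th side of $I$ into $2^{\lceil n/\alpha_j\rceil}$ equal
parts, for each $j$, and let $\cD_n$ be the resulting family of closed boxes. These
families are nested and $\cD_0=\{I\}$. A box $B\in\cD_n$ has $\Delta$-diameter at
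most $2^{-n}$, and it is the union of at most $2^N2^{hQ}$ boxes of $\cD_{n+h}$. Let
$t_B$ be its lower corner. The next lemma is Kolmogorov's chaining argument.

\begin{lemma}\label{Lem:chain}
Let $B\in\cD_n$ and $\ell\ge0$. Let $R$ be a continuous centered Gaussian field on
$B$ with $\|R(t)\|_2\le L2^{-n-\ell}$ and $\|R(s)-R(t)\|_2\le L\Delta(s,t)$ for all
$s,t\in B$. Then
\[
\Big\|\sup_{t\in B}|R(t)|\Big\|_p\le CL\,2^{-n-\ell(1-Q/p)}.
\]
\end{lemma}

\begin{proof}
Write $A'$ for the box of $\cD_{n+h-1}$ containing $A\in\cD_{n+h}$. By continuity,
\[
\sup_B|R|\le\max_{A\in\cD_{n+\ell}}|R(t_A)|
+\sum_{h>\ell}\ \max_{A\in\cD_{n+h}}|R(t_A)-R(t_{A'})|,
\]
where only boxes $A\subset B$ are counted. The maximum at level $n+h$, $h\ge\ell$,
is over at most $2^N2^{hQ}$ variables of $L^p$ norm at most $CL2^{-n-h}$. Its
$L^p$ norm is therefore at most $CL2^{hQ/p}2^{-n-h}$. Sum over $h\ge\ell$.
\end{proof}

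We now set up the tests. Let $\ell$ be an integer with $2^\ell\ge a_*$ and
$\gamma(\ell-1)\ge1$; at the end it will tend to infinity. Define
\[
\e=2^{-\ell},\qquad r_i=2^{-i\ell^2},\qquad
J_i=\Big[\frac1{\e r_{i-1}},\frac1{\e r_i}\Big),\qquad
m=\big\lceil d\,2^N\e^{-Q}\big\rceil .
\]
The bands $J_1,J_2,\dots$ are disjoint from each other and from $[0,a_*)$. For
$i\ge1$, we call the members of $\cD_{i\ell^2}$ the boxes of \emph{generation} $i$.
There are at most $2^Nr_i^{-Q}$ of them.

Let $B$ be of generation $i$, and let $T_B$ be the set of lower corners of the
boxes of $\cD_{i\ell^2+\ell}$ contained in $B$. Then $t_B\in T_B$, and every point
of $B$ is within $\Delta$-distance $\e r_i$ of $T_B$. The coordinates of the
vectors $W(J_i,s)$, $s\in T_B$, span a subspace of $L^2(\bP)$ of dimension at most
$m$. Choose an orthonormal basis of it. If the basis has fewer than $m$ elements,
complete it with new standard normal variables independent of everything else,
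enlarging the probability space. This defines a standard normal vector $g_B$ in
$\R^m$ with two properties:
\begin{itemize}
\item each $W(J_i,s)$, $s\in T_B$, is a linear function of $g_B$;
\item by (a1), $\xi$ and the families $\{g_B:B\text{ of generation }i\}$,
$i\ge1$, are independent.
\end{itemize}
All the variables $X(t)$, $\xi$, $g_B$ are jointly Gaussian, so among their linear
combinations orthogonality is the same as independence.

\begin{proposition}\label{Prop:X}
Let $B$ be of generation $i$, and write the regression on $(g_B,\xi)$ as
\[
X(t)-X(t_B)=U(t)g_B+V(t)\xi+R_B(t),\qquad t\in B,
\]
where $U(t),V(t)$ are deterministic matrices and the field $R_B$ is independent of
$(g_B,\xi)$. Then, with $S_B=\sup_{t\in B}|R_B(t)|$,
\[
|U(t)|\le Cr_i,\qquad |V(t)|\le C\e r_i,\qquad \|S_B\|_p\le C\e^{1-Q/p}r_i .
\]
\end{proposition}

\begin{proof}
Let $Y(t)=X(t)-X(t_B)$. The three terms of the regression are orthogonal, so
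$|U(t)|\le\|Y(t)\|_2\le Cr_i$ by Lemma \ref{Lem:distance}(ii).

Given $t\in B$, choose $s\in T_B$ with $\Delta(s,t)\le\e r_i$, and put
$Z=W(J_i,s)-W(J_i,t_B)$. Apply Lemma \ref{Lem:distance}(i) with $r=r_i$ and
$[a,b)=J_i$. Here $(ar)^\gamma=\e^{\gamma(\ell-1)}\le\e$ and $b^{-1}=\e r_i$, so
$\|Y(s)-Z\|_2\le C\e r_i$. Also $\|Y(t)-Y(s)\|_2\le C\e r_i$ by
Lemma \ref{Lem:distance}(ii). Since $Z$ is a linear function of $g_B$, and
$U(t)g_B$ is the best approximation of $Y(t)$ by such functions,
\[
|V(t)|^2+\|R_B(t)\|_2^2=\|Y(t)-U(t)g_B\|_2^2\le\|Y(t)-Z\|_2^2\le C(\e r_i)^2 .
\]
Finally, $R_B$ is continuous because $X$, $U$ and $V$ are. Orthogonal projection
does not increase norms, so
$\|R_B(t)-R_B(t')\|_2\le\|X(t)-X(t')\|_2\le C\Delta(t,t')$ on $B$.
Lemma \ref{Lem:chain} gives the bound on $S_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
\emph{Step 1: the covering.} Call a box $B$ \emph{quiet} if $|g_B|\le\e$. The
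probability $q$ of this event is the same for all boxes. Requiring each coordinate
of $g_B$ to be at most $\e/\sqrt m$ in absolute value gives
$q\ge(\e/(3\sqrt m))^m$, so that $\log(1/q)\le C\ell\e^{-Q}$. We use
$k=1+\lceil\ell^2/q\rceil$ generations. With this choice,
\begin{equation}\label{e:k}
(1-q)^{k-1}\le e^{-\ell^2},\qquad
\Lambda:=\log\log\frac1{\e r_k}\le\log\big((k+1)\ell^2\big)\le C\ell\e^{-Q}.
\end{equation}

A box $B$ of generation $i\le k$ lies in one box of each generation
$1,\dots,i-1$, and we call these its ancestors. Let $\Omega_B$ be the event that no
ancestor is quiet. By independence, $\bP(\Omega_B)=(1-q)^{i-1}$. Define
\[
E_B=\Omega_B\cap\{B\text{ is quiet}\}\quad\text{if }i<k,\qquad
E_B=\Omega_B\quad\text{if }i=k .
\]
The boxes for which $E_B$ occurs cover $I$: follow a nested sequence of boxes
containing a given point, and stop at the first quiet one or at generation $k$.

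\smallskip
\emph{Step 2: the probability that one box hits $F$.} For $B$ of generation
$i\le k$, let
\[
\rho_B=Kr_i(|g_B|+\e)+S_B .
\]
By Proposition \ref{Prop:X} we can fix $K\ge1$, independent of $\ell$ and $B$, such
that $\sup_{t\in B}|X(t)-X(t_B)|\le\rho_B$ on $\{|\xi|\le M\}$. On this event,
$X(B)\cap F\ne\emptyset$ implies $X(t_B)\in F^{(\rho_B)}$.

Let $\cG_B$ be the $\sigma$-field generated by $X(t_B)-G(t_B)\xi$, the field $R_B$
and all the vectors $g_A$. Each of these is orthogonal to $\xi$, so $\xi$ is
independent of $\cG_B$. By \eqref{e:local}, the conditional density of $X(t_B)$
given $\cG_B$ is therefore at most $C$. Both $E_B$ and $\rho_B$ are
$\cG_B$-measurable, and $\rho_B\ge\e r_k$. Hence \eqref{e:F} gives
\[
\bP\big(X(t_B)\in F^{(\rho_B)}\,\big|\,\cG_B\big)
\le\min\big\{1,\,C\lambda_d(F^{(\rho_B)})\big\}\le C\Lambda^\kappa\rho_B^Q .
\]
(When $\rho_B$ exceeds the fixed threshold below which \eqref{e:F} holds, use the
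bound $1$ and $\Lambda\ge1$.) Summing over the covering, we obtain
\begin{equation}\label{e:sum}
P\le C\Lambda^\kappa\sum_{i=1}^k\ \sum_{B\in\cD_{i\ell^2}}
\E\big[\1_{E_B}\,\rho_B^Q\big].
\end{equation}

\emph{Step 3: summation.} Let $B$ be of generation $i<k$. The vector $g_B$ is
orthogonal to $R_B$ and to the vectors of the ancestors of $B$, so it is
independent of the pair $(S_B,\1_{\Omega_B})$. By this independence, the
Cauchy--Schwarz inequality and Proposition \ref{Prop:X},
\[
\E\big[\1_{E_B}\rho_B^Q\big]
\le q\,\E\big[\1_{\Omega_B}(2K\e r_i+S_B)^Q\big]
\le Cq(1-q)^{(i-1)/2}\big(\e^{1-Q/p}r_i\big)^Q .
\]
If $B$ is of generation $k$, we use $\|g_B\|_{2Q}\le C\sqrt m$, \eqref{e:k} and
$m\le C2^{\ell Q}$ to get
\[
\E\big[\1_{E_B}\rho_B^Q\big]\le\bP(\Omega_B)^{1/2}\|\rho_B\|_{2Q}^Q
\le Ce^{-\ell^2/2}m^{Q/2}r_k^Q\le C\e^Qr_k^Q .
\]
Generation $i$ has at most $2^Nr_i^{-Q}$ boxes, and
\[
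\sum_{i\ge1}q(1-q)^{(i-1)/2}=1+\sqrt{1-q}\le2 .
\]
So the double sum in \eqref{e:sum} is at most $C\e^{Q(1-Q/p)}$. Together with
\eqref{e:k}, this yields
\[
P\le C\,(\ell\e^{-Q})^\kappa\,\e^{Q(1-Q/p)}
=C\,\ell^\kappa\,2^{-\ell Q(1-\kappa-Q/p)} .
\]
The right side tends to $0$ as $\ell\to\infty$, by the choice of $p$. Hence $P=0$.
\end{proof}

\begin{remark}
The strict inequality $\kappa<1$ is what allows such crude estimates: it absorbs
both the factor $\ell$ in the bound on $\log(1/q)$ and the factor $\e^{-Q/p}$ from
chaining. The argument does not recover the sharp oscillation estimate of
\cite[Proposition 2.3]{DMX}, which Theorem \ref{Th:main} turns out not to need.
\end{remark}

\section{Examples of Gaussian random fields}\label{sec:examples}

\subsection{Fractional fields and linear SPDEs}
Conditions {\bf (A1)} and {\bf (A2)} are verified in \cite{DMX}, on boxes where the
variance does not vanish, for fractional Brownian motion and for systems of linear
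stochastic heat and wave equations. For fractional Brownian sheets they are
verified in \cite[Section 5.1]{DLMX}. These examples and their values of $Q$ are
collected in \cite[Section 3]{LSXY}. The separate covariance computations made
for {\bf (A3)} can now be omitted when proving polarity.

\subsection{A field that does not satisfy {\bf (A3)}}
Condition {\bf (A3)} does not follow from the other two, so Theorem \ref{Th:main}
applies to more fields than the original. Let $N=1$, let $\eta_1,\eta_2,\dots$ be
independent standard normal vectors in $\R^d$, and put
\[
f_n(t)=\frac1n+2^{-n}\cos(4^nt),\qquad X(t)=\sum_{n\ge1}f_n(t)\eta_n,\qquad
W(A,t)=\sum_{n:\,2^n\in A}f_n(t)\eta_n .
\]
The field $X$ is continuous, and
$|f_n(s)-f_n(t)|\le\min\{2^n|s-t|,2^{1-n}\}$. Thus {\bf (A1)} holds with
$\gamma_1=1$, which gives $\alpha_1=1/2$ and $Q=2$. Condition {\bf (A2)} holds
because $f_1\ge1/2$.

For any $t'$, the function $h(s)=\E[X_1(t')X_1(s)]$ is a constant plus
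$\sum_nb_n\cos(4^ns)$, where $b_n=2^{-n}f_n(t')\sim2^{-n}/n$. Suppose that $h$ is
$\delta$-H\"older on an interval, with $\delta\le1$, and let $\chi$ be a smooth
function of integral $1$ supported inside that interval. Then
$\int\chi(s)h(s)\cos(4^ns)\,ds=O(4^{-n\delta})$. Termwise integration shows that
the same integral is $b_n/2+O(4^{-n})$. This forces $\delta\le1/2$, so {\bf (A3)}
fails.

\section{Collision of eigenvalues of random matrices}\label{sec:rm}

We close by deducing the non-collision results \cite[Theorems 4.1 and 4.4]{LSXY},
now without {\bf (A3)}. Let $\zeta$ be a real continuous centered Gaussian field
satisfying {\bf (A1)} and {\bf (A2)} on $I$, with critical dimension $Q$. Let
$X^\beta(t)$ be the $d\times d$ real symmetric ($\beta=1$) or complex Hermitian
($\beta=2$) matrix built from independent copies of $\zeta$ as follows. Each
diagonal entry is $\sqrt2$ times a copy. Above the diagonal, each real part, and
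for $\beta=2$ each imaginary part, is a copy. Let $A^\beta$ be a deterministic
matrix of the same type.

\begin{theorem}
Let $2\le k\le d$. Suppose that $Q\le(k+2)(k-1)/2$ if $\beta=1$, and that
$Q\le k^2-1$ if $\beta=2$. Then almost surely there is no $t\in I$ at which
$A^\beta+X^\beta(t)$ has an eigenvalue of multiplicity at least $k$.
\end{theorem}

\begin{proof}
The self-adjoint $n\times n$ matrices form a real vector space of dimension
$D_n=n+\beta n(n-1)/2$, and the hypothesis reads $Q\le D_k-1$. A matrix with an
eigenvalue $\mu$ of multiplicity at least $k$ has the form $\mu\,\Id+S$, where $S$
is a self-adjoint operator on a $(d-k)$-dimensional subspace $E$, extended by zero
on $E^\perp$. The triples $(\mu,E,S)$ form a smooth manifold of real dimension
\[
\theta=1+\beta k(d-k)+D_{d-k}=D_d-(D_k-1)\le D_d-Q .
\]
So the matrices in question form a countable union of Lipschitz images of
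$[0,1]^\theta$. This remains true after subtracting $A^\beta$ and dividing the
diagonal entries by $\sqrt2$. These operations turn $A^\beta+X^\beta$ into a vector
of $D_d$ independent copies of $\zeta$, to which Corollary \ref{Co:main} applies.
\end{proof}

\end{document}
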